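\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\baselineskip=16pt

\title{Attractive forcing of a diffusion process\\ in a rotational flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when an attractive force is compatible with Markovian diffusion
in a three-dimensional flow, if the drift need not be a gradient and no
pressure term is available. Let the force be linear and conservative up
to a bounded perturbation, with attractive frequencies $\omega_j$. Among
drifts of linear growth that have bounded vorticity or obey a one-sided
Lipschitz bound, it is admitted for arbitrarily long times if and only
if $\sum\pm\omega_j=0$ for some choice of signs. Repulsive forcing is the
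case of the empty sum. A confining harmonic trap is admitted exactly when
one frequency is the sum of the other two. Isotropic power-law traps are
excluded under the analogous bounds. The restriction on the drift cannot
be dropped: with unbounded vorticity, every linear conservative force
with at least one non-attractive direction is admitted for all times.
\end{abstract}
\vskip1.0cm

A passive tracer carried by a flow is commonly modelled by the It\^o process
\begin{equation}\label{sde}
dX(t)=b(X(t),t)\,dt+\sqrt{2D}\,dW(t),\qquad D>0 .
\end{equation}
Once a force per unit mass $F$ is prescribed, the drift $b$ is no longer
at our disposal. The mean forward acceleration of the tracer
\cite{nelson} has to equal $F$, and by the It\^o formula this means
\begin{equation}\label{main}
\partial_t b+(b\cdot\nabla)b+D\triangle b=F .
\end{equation}
If $b$ is smooth and grows at most linearly in $x$, uniformly on bounded
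time intervals, then (\ref{sde}) defines a unique non-explosive Markov
process. We say that $F$ is \emph{admitted} on a time interval if
(\ref{main}) has such a solution there. The substitution
$v(x,t)=-b(x,T-t)$ turns (\ref{main}) into the forced Burgers equation,
so each result below has a Burgers counterpart.

The admission problem was posed by Garbaczewski \cite{garb}, following
Ref.~\cite{gko}. For gradient drifts and $F=\nabla\Omega$ he found the
repulsive case, with $\Omega$ bounded from below, to be safely admitted.
Attractive forces were accommodated by adding the quantum pressure of
Nelson's diffusions, whose existence theory is due to Carlen
\cite{carlen}. For $\triangle b=0$, Eq.~(\ref{main}) is the Euler
equation at constant pressure, and he concluded that the Euler and
Markov descriptions then coexist only for repulsive forces.
Rotational drifts were left outside that analysis.

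Later work on rotational drifts has mostly had other aims. They have
been related to magnetic forces \cite{gz}. The non-potential Burgers
equation is known to be globally solvable for bounded data and forcing,
and, without forcing, for data of sublinear growth \cite{unt}. Linear
growth, which a harmonic force produces, is the borderline of that theory.

An example shows what is at stake. For $F=-\omega^2x$ the gradient drift
$b=\omega\cot(\omega t+\delta)\,x$ solves (\ref{main}) for a time shorter
than $\pi/\omega$. No gradient drift does better, since the Feynman--Kac
kernel of the Hopf--Cole linearisation is infinite beyond that time. In
the plane, however, the rigid rotation $b=\omega Rx$ solves (\ref{main})
forever. Here and below $R$ is the planar rotation through $\pi/2$.
So vorticity can take over the role of pressure.
Which attractive forces can it sustain in three dimensions?

Let $S$ be the symmetric part of $\nabla b$, and let
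$\langle x\rangle=(1+|x|^2)^{1/2}$. For $\alpha>0$, we call a smooth drift
\emph{moderate of order $\alpha$} on a time interval if, with one constant
$C$ for that interval, $|b|\le C\langle x\rangle^{\alpha/2}$ and at least
one of the following bounds holds everywhere:
\begin{equation}\label{moderate}
|\curl b|\le C\langle x\rangle^{\alpha/2-1},\qquad
S\le C\langle x\rangle^{\alpha/2-1},\qquad
S\ge -C\langle x\rangle^{\alpha/2-1}.
\end{equation}
For $\alpha=2$ we simply say \emph{moderate}. This class contains all
gradient drifts of linear growth and all Lipschitz drifts. It also
contains the drifts of linear growth that satisfy the usual monotonicity
condition for (\ref{sde}), or Oleinik's condition, which permits shocks.

Consider first the forces
\begin{equation}\label{force}
F=-Kx+G(x,t),
\end{equation}
where $K$ is a real symmetric $3\times3$ matrix. The field $G$ is smooth,
and $G$, $\nabla G$ are bounded on each $\R^3\times[0,T]$. It need be
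neither small nor conservative. We take $K=\diag(k_1,k_2,k_3)$ and denote
its positive eigenvalues by $\omega_1^2\le\dots\le\omega_m^2$, where
$0\le m\le3$.

\medskip\noindent\textbf{Theorem 1.} \emph{For the force (\ref{force})
the following are equivalent.}

(a) \emph{For every $T$, Eq.~(\ref{main}) has a moderate solution on $[0,T]$.}

(b) \emph{For every $T$, it has a smooth solution on $[0,T]$ with bounded
$\nabla b$.}

(c) \emph{$\pm\omega_1\pm\dots\pm\omega_m=0$ for some choice of signs. That
is, $m=0$, or $m=2$ and $\omega_1=\omega_2$, or $m=3$ and
$\omega_3=\omega_1+\omega_2$.}

\noindent\emph{If (c) fails, no moderate solution exists for $T>T_*$, where
$T_*<\infty$ depends only on $K$. If (c) holds and $G=0$, there is a
solution for all times that is linear in $x$. In that case a solution with
$\nabla b$ bounded on $\R^3\times[0,\infty)$ exists unless $m=3$ and
$\omega_1/\omega_2$ is irrational, and then none does.}
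\medskip

Clearly (b) implies (a). We begin with the construction that leads from
(c) to (b). For $G=0$, the field $b=A(t)x$ solves (\ref{main}) when
$\dot A+A^2=-K$. If $m=0$ we take $A=\sqrt{-K}$. If $m=2$ we take
$A=\omega_1R$ in the attractive plane and $\sqrt{-k_3}$ along the remaining
axis. If $m=3$ we set
\[
\theta_1=\omega_1t,\qquad\theta_2=\omega_2t+\delta,\qquad
\theta_3=\pi-\theta_1-\theta_2 ,
\]
write $s_j=\sin\theta_j$, $c_j=\cos\theta_j$, and define
\begin{equation}\label{J}
J(t)=\begin{pmatrix}s_1&0&c_1\\0&s_2&c_2\\-s_3&-s_3&c_3\end{pmatrix}.
\end{equation}
Since $\omega_3=\omega_1+\omega_2$, we have $\ddot J=-KJ$. The identity
$s_1=s_2c_3+c_2s_3$ and its cyclic permutations give
\begin{equation}\label{det}
\det J=c_1s_2s_3+s_1c_2s_3+s_1s_2c_3=\tfrac12\,(s_1^2+s_2^2+s_3^2).
\end{equation}
Choose $\delta$ outside the countable set
$\pi\mathbb Z+\pi(\omega_2/\omega_1)\mathbb Z$. Then $s_1$ and $s_2$ never
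vanish together, so $A=\dot JJ^{-1}$ is smooth for all $t$ and solves
$\dot A+A^2=-K$. If $\omega_1/\omega_2$ is rational, $A$ is periodic and
hence bounded.

To include $G$, let $J$ be, in each of the three cases, an invertible
solution of $\dot J=AJ$. Put $b=Ax+Ju(y,t)$ with $y=J^{-1}x$. Then
(\ref{main}) becomes
\begin{equation}\label{u}
\partial_tu+(u\cdot\nabla)u+D\sum_{i,j}a_{ij}(t)\,\partial_i\partial_ju
+2J^{-1}\dot Ju=J^{-1}G(Jy,t),
\end{equation}
where $a=(J^{T}J)^{-1}$. We solve this backwards from $u(\cdot,T+1)=0$.
The principal part has a Gaussian propagator $P_{t,s}$ with
$\|\nabla P_{t,s}g\|_\infty\le C(s-t)^{-1/2}\|g\|_\infty$. A contraction
argument therefore gives a local solution, bounded together with its
gradient. The maximum principle for $|u|^2$ bounds $u$ a priori, and
Duhamel's formula then yields
\[
\|\nabla u(t)\|_\infty\le C+C\int_t^{T+1}(s-t)^{-1/2}\,
\|\nabla u(s)\|_\infty\,ds .
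\]
By the singular Gronwall inequality $\nabla u$ stays bounded, so the
solution extends to $t=0$. It is smooth by parabolic regularity.
This proves (b).

The converse is the main difficulty, because it has to exclude every
nonlinear drift. We shall view the flow from far away, where the noise
is weak. First we reduce the vorticity bound in (\ref{moderate}) to the
lower bound on $S$, by a cutoff argument of Li--Yau type \cite{liyau}.

\medskip\noindent\textbf{Lemma.} \emph{Let $b$ solve (\ref{main}), with
$D\le1$, on a closed ball times $[0,\tau]$. Suppose that $|b|$,
$|\curl b|$ and $|\nabla F|$ are at most $C_0$. Then $S\ge-C/(\tau-t)$ on
the concentric ball of half the radius, where $C$ depends only on $C_0$,
$\tau$ and the radius.}
\medskip

\noindent\emph{Proof.} Let $\mathcal L=\partial_t+b\cdot\nabla+D\triangle$.
Fix a unit vector $e$ and put $\varphi=-e\cdot Se$. Differentiation of
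(\ref{main}) gives
\[
\mathcal L\varphi=|Se|^2-\tfrac14|(\curl b)\times e|^2-e\cdot(\nabla F)e
\ \ge\ \varphi^2-C_1 .
\]
Let $\eta\le1$ be the square of a smooth cutoff, supported inside the ball
and equal to $1$ on the smaller one. At a positive maximum of
$\Gamma=(\tau-t)\eta\varphi$ we have $\nabla(\eta\varphi)=0$ and
$\mathcal L\Gamma\le0$. Hence, at that point,
\[
0\ge-\eta\varphi+(\tau-t)\,[\eta(\varphi^2-C_1)-C_2\varphi],
\]
where $C_2$ bounds $|b\cdot\nabla\eta|+|\triangle\eta|+2|\nabla\eta|^2/\eta$.
Multiplying by $(\tau-t)\eta$ gives
$\Gamma^2\le(1+C_2\tau)\Gamma+C_1\tau^2$, which bounds $\Gamma$.
\hfill$\Box$\medskip

The next statement says that a one-sided bound forces the weak-noise
limit to contain a Newtonian orbit whose neighbourhood is never turned
inside out.

\medskip\noindent\textbf{Proposition.} \emph{Let $U\subset\R^3$ be open and
$0<T\le\infty$. Let $b_n$ be smooth solutions of (\ref{main}) with
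constants $D_n\to0$ and forces $F_n$, defined on any given compact subset
of $U\times[0,T)$ for large $n$. Assume that, locally uniformly on this set,
$F_n\to F_\infty(x)$ and $|b_n|\le\mu(x)+o(1)$, with $F_\infty$ smooth and
$\mu$ continuous. Assume also that the matrices $S_n$ are, uniformly in $n$,
locally bounded from above (case $+$) or locally bounded from below
(case $-$).}

\emph{Then there are $x_0\in U$, a vector $p$ and a matrix $M$ such that
the solutions of
\begin{equation}\label{newton}
\begin{aligned}
\ddot z&=F_\infty(z),& z(0)&=x_0,& \dot z(0)&=p,\\
\ddot J&=\nabla F_\infty(z)J,& J(0)&=I,& \dot J(0)&=M
\end{aligned}
\end{equation}
satisfy $\det J(t)\ge0$ and $|\dot z(t)|\le\mu(z(t))$ for as long as $t<T$
and $z$ remains in $U$. If $U=\R^3$ and $S_n\le C_0$ throughout, then also
$|J(t)v|\le e^{C_0(t-s)}|J(s)v|$ for all $v$ and $s\le t$.}
\medskip

\noindent\emph{Proof.} (i) \emph{Initial velocities.} On each ball whose
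closure lies in $U$, the maps $Cx\mp b_n(x,0)$ are monotone and uniformly
bounded, for a suitable $C$. We use two facts about monotone maps
\cite{aa}. A uniformly bounded family is locally bounded in $BV$, and a
monotone map is differentiable almost everywhere. After passing to a
subsequence, we get a set $E\subset U$ of full measure on which
$b_n(x,0)\to\beta(x)$, and a point $x_0\in E$ with
\[
\beta(x)=p+M(x-x_0)+o(|x-x_0|),\qquad x\in E .
\]
This fixes $x_0$, $p$ and $M$. Let $z_x$ be the Newtonian orbit with
initial data $(x,\beta(x))$. Fix $\tau<T$ such that $z([0,\tau])\subset U$.
Uniformly on $[0,\tau]$,
\begin{equation}\label{expand}
z_x(t)=z(t)+J(t)(x-x_0)+o(|x-x_0|),\qquad x\in E .
\end{equation}

(ii) \emph{The limiting paths are deterministic.} Choose a bounded open
set $U'\supset z([0,\tau])$ and a cutoff $\chi\in C_c^\infty(U)$, with
$0\le\chi\le1$ and $\chi=1$ on $\overline{U'}$. On $\R^3\times[0,\tau]$ the
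fields $\chi b_n$ are bounded by a constant $C'$. They satisfy a global
one-sided bound of the same type as $b_n$, with a constant $C>0$.

Let $X^n_t(x)$ solve (\ref{sde}) with drift $\chi b_n$ and constant $D_n$,
using one Wiener process for all $n$ and $x$. Let $Y^n_t(x)$ be the flow of
$\chi b_n$ without noise. It consists of orientation-preserving
diffeomorphisms. Put $\epsilon_n=\sqrt{2D_n}\max_{t\le\tau}|W(t)|$.

In case $+$, the difference $\Delta=X^n-Y^n-\sqrt{2D_n}\,W$ satisfies
\[
\frac{d}{dt}|\Delta|^2\le2C|X^n-Y^n|^2+4C'\epsilon_n
\le4C|\Delta|^2+4C\epsilon_n^2+4C'\epsilon_n .
\]
So $X^n-Y^n\to0$ uniformly in $(x,t)$, for every Wiener path. The maps
$Y^n$ are uniformly Lipschitz in $(x,t)$. Along a subsequence, $X^n$ and
$Y^n$ therefore converge locally uniformly to a deterministic continuous
limit $\xi_t(x)$.

In case $-$, the inverse maps solve equations of the same kind, with the
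drift $-\chi b_n$ run backwards in time. The preceding argument applies to
them. Along a subsequence, for every rational $t$, both $(X_t^n)^{-1}$ and
$(Y_t^n)^{-1}$ converge locally uniformly to a deterministic map $\psi_t$
with Lipschitz constant $e^{Ct}$. It moves points by at most $C'\tau$, so
its fibres are bounded.

These fibres are also connected. Indeed, let $\psi_t(y)=\psi_t(y')=x$. The
segments joining $(Y^n_t)^{-1}(y)$ to $(Y^n_t)^{-1}(y')$ shrink to $x$.
Their images under $Y^n_t$ are uniformly bounded arcs from $y$ to $y'$, and
any Hausdorff limit of these arcs is a continuum in the fibre over $x$.
By the area formula almost every fibre is finite, and so has at most one
point.

Every limit point of the bounded sequence $X^n_t(x)$ lies in the fibre
over $x$. Thus, for almost every $x$ and every Wiener path, $X^n_t(x)$
converges to a deterministic limit $\xi_t(x)$ at all rational times. Since
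$|X^n_t-X^n_s|\le C'|t-s|+2\epsilon_n$, it converges uniformly on
$[0,\tau]$. The Lipschitz bound on $\psi_t$ gives, for all such $x,x'$,
\begin{equation}\label{lower}
|\xi_t(x)-\xi_t(x')|\ge e^{-Ct}|x-x'| .
\end{equation}

(iii) \emph{The limiting paths are Newtonian.} Take $x\in E$ near $x_0$
for which the above convergence holds. Suppose that $\xi_s(x)\in U'$ for
$s\le t_1$. The probability that $X^n(x)$ leaves $U'$ before $t_1$ tends to
zero. Up to that exit,
\[
b_n(X^n_s,s)-\int_0^sF_n(X^n_r,r)\,dr
\]
is a bounded martingale, by (\ref{main}) and the It\^o formula. Hence, for
$s\le t_1$,
\[
\mathbb E\,(\chi b_n)(X^n_s,s)\longrightarrow
\beta(x)+\int_0^sF_\infty(\xi_r(x))\,dr .
\]
Integrating in $s$ and taking the mean of (\ref{sde}), we find that
$\xi(x)=z_x$ on $[0,t_1]$. For $x$ close to $x_0$ the orbit $z_x$ does not
leave $U'$, so $\xi(x)=z_x$ on all of $[0,\tau]$. The last limit also gives
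$|\dot z_x|\le\mu(z_x)$, and $x\to x_0$ yields $|\dot z|\le\mu(z)$.

(iv) \emph{The sign of the Jacobian.} In case $-$, Eqs.~(\ref{expand}) and
(\ref{lower}) give $|J(t)v|\ge e^{-Ct}|v|$. So $\det J$ never vanishes and
remains positive.

In case $+$, the continuous map $\xi_t$ obeys (\ref{expand}) on a dense
set near $x_0$. It is therefore differentiable at $x_0$, with derivative
$J(t)$. If $\det J(t)<0$, its degree on a small ball about $x_0$, with
respect to $z(t)$, equals $-1$. By uniform convergence the same is true of
$Y^n_t$ for large $n$. This is impossible for an orientation-preserving
diffeomorphism.

For the last assertion take $U'$ to be a ball. Two paths of $Y^n$ inside
it separate at a rate at most $C_0$. This passes to the limit and, through
(\ref{expand}), to $J$. \hfill$\Box$\medskip

We can now complete the proof of Theorem 1. Let $b$ be a moderate solution
on $[0,T]$ and put $b_n(x,t)=b(nx,t)/n$. Then $D_n=D/n^2$ and $F_n\to-Kx$,
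while the bounds on $S$, $\curl b$ and $\nabla F$ are unchanged. In view of
the Lemma, the Proposition applies with $U=\R^3$. We obtain a solution of
$\ddot J=-KJ$ such that $f=\det J$ satisfies
\[
f(0)=1,\qquad f\ge0\ \text{ on }[0,T).
\]

Each term of $f$ is a product of three functions, the $j$th of which solves
$\ddot y=-k_jy$. So $f$ is annihilated by
$\prod_\lambda(d/dt-\lambda)$, where $\lambda$ runs over the eight numbers
\[
\lambda=\pm\sqrt{-k_1}\pm\sqrt{-k_2}\pm\sqrt{-k_3},
\]
counted with multiplicity. If (c) fails, none of them is real, and they form
four conjugate pairs $\gamma\pm i\nu$ with $\nu>0$. The operator
\[
f(t)\longmapsto f(t)+e^{-\pi\gamma/\nu}f(t+\pi/\nu)
\]
annihilates $e^{(\gamma\pm i\nu)t}$ and lowers the degree of any polynomial
multiplying these exponentials. The product of the four operators therefore
annihilates $f$. At $t=0$ this says that $f(0)$, plus a positive
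combination of values of $f$ on $(0,T_*]$, equals zero, where
\begin{equation}\label{life}
T_*=\sum_{\Im\lambda>0}\frac{\pi}{\Im\lambda}.
\end{equation}
That is impossible if $T>T_*$. Thus (a) implies (c).

For $K=\omega^2I$ we simply have $J(\pi/\omega)=-I$, so $T\le\pi/\omega$.
In the isotropic trap, moderate vorticity gains no time at all over the
gradient drift.

Finally, let $m=3$ with $\omega_1/\omega_2$ irrational, and suppose that
$\nabla b$ is bounded on $\R^3\times[0,\infty)$. The last assertion of the
Proposition then applies with $T=\infty$. Choose $v\ne0$ such that the third
components of $v$ and $Mv$ vanish. Then
\[
J(t)v=\bigl(a_1\sin(\omega_1t+\phi_1),\ a_2\sin(\omega_2t+\phi_2),\ 0\bigr),
\qquad(a_1,a_2)\ne0 .
\]
By Kronecker's theorem, both phases tend to $0$ modulo $2\pi$ along some
sequence $t_k\to\infty$. Then $J(t_k)v\to0$, whereas $J(t_k+h)v$ has a
nonzero limit for small fixed $h>0$. This contradicts the bound
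$|J(t_k+h)v|\le e^{C_0h}|J(t_k)v|$, and Theorem 1 is proved.

One might hope that anharmonicity, which detunes the frequencies, would
rescue an isotropic trap. It does not.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\alpha>0$ and $k>0$. Let $F$
be a smooth force on $\R^3$ such that, uniformly in time,
\[
F=-k|x|^{\alpha-2}x+o(|x|^{\alpha-1})\ \text{ as }|x|\to\infty,\qquad
|\nabla F|\le C\langle x\rangle^{\alpha-2}.
\]
Then (\ref{main}) has no solution that is moderate of order $\alpha$ on
$[0,\infty)$. If $\alpha>2$, it has none on any interval $[0,T]$.}
\medskip

\noindent\emph{Proof.} Given such a solution, put
$b_n=n^{-\alpha/2}b(nx,n^{1-\alpha/2}t)$, so that $D_n=Dn^{-1-\alpha/2}$.
In both situations the rescaled time intervals exhaust $[0,\infty)$. The
Lemma and the Proposition apply with $U=\R^3\setminus\{0\}$,
$F_\infty=-k|x|^{\alpha-2}x$ and $\mu=C|x|^{\alpha/2}$.

An orbit with zero angular momentum reaches the origin with positive speed,
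which violates $|\dot z|\le\mu(z)$. So $z$ has angular momentum $L\ne0$.
It stays in a planar annulus, and $\det J(t)\ge0$ for all $t\ge0$. Write
$Z=z_1+iz_2$ in the plane of the orbit. Solutions of the linearised equation
split into a planar part $\zeta$ and a normal part, and the latter is a real
linear combination of $\Re Z$ and $\Im Z$.

We claim that there are $P>0$ and $0<\Theta<2\pi$ such that
$Z(t+P)=e^{i\Theta}Z(t)$, and such that the map
$(\mathcal M\zeta)(t)=e^{-i\Theta}\zeta(t+P)$ on the four-dimensional space
of planar solutions is unipotent.

For a circular orbit of angular velocity $\omega$, the planar equation has
constant coefficients in the rotating frame, with characteristic roots
$0,0,\pm i\omega\sqrt{\alpha+2}$. So $P=2\pi/(\omega\sqrt{\alpha+2})$ and
$\Theta=2\pi/\sqrt{\alpha+2}$ will do.

For any other orbit, let $P$ be the radial period. The map $\mathcal M$ is
symplectic and fixes the independent solutions $\dot Z$ and $iZ$. These span
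a Lagrangian plane, so $(\mathcal M-I)^2=0$. As a function of the polar
angle, $s=1/|z|$ obeys $s''+s=kL^{-2}s^{-\alpha-1}$. Hence $s'$ solves
\[
y''+\bigl(1+(\alpha+1)kL^{-2}s^{-\alpha-2}\bigr)y=0 .
\]
By Sturm comparison its consecutive zeros are less than $\pi$ apart, so
$\Theta<2\pi$. The claim follows.

Now expand $\det J$ along the normal row. The planar $2\times2$ minors are
invariant under rotations, so their values at $t=lP$ are polynomials in the
integer $l$. Therefore
\[
\det J(lP)=\sum_jl^{\,j}\,\Re\bigl(d_je^{il\Theta}\bigr)
\]
for finitely many constants $d_j$. Each sequence $\Re(d_je^{il\Theta})$ is
almost periodic with mean zero. Unless it vanishes identically, it falls
below a negative constant infinitely often. Looking at the highest
nonvanishing term, we see that $\det J(lP)\ge0$ for all $l$ is incompatible
with $\det J(0)=1$. \hfill$\Box$\medskip

The dimension matters here. In the plane, take any smooth positive radial
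function $\varpi$ and put
\[
b=-D\nabla\ln\varpi+g\,Rx,\qquad g(r)=r^{-2}\int_0^rs\,\varpi(s)\,ds .
\]
Then $\curl b=\varpi$, and the left-hand side of (\ref{main}) is
\[
\nabla\bigl(\tfrac12|b|^2+D\,\nabla\cdot b\bigr)+R(\varpi b+D\nabla\varpi)
=-g^2x+D^2\nabla\bigl(\tfrac12|\nabla\ln\varpi|^2-\triangle\ln\varpi\bigr).
\]
The choice $\varpi=\langle x\rangle^{\alpha/2-1}$ gives a stationary drift,
moderate of order $\alpha$, in a central force asymptotic to
$-4(\alpha+2)^{-2}|x|^{\alpha-2}x$. Since $x\cdot b$ is bounded, the process
does not explode.

The obstructions found so far are classical in origin, and $D$ does not
enter them. It is natural to suspect that (\ref{moderate}) is only a
technical convenience. In fact, once the vorticity may grow with $|x|$,
diffusion across the shear sustains forces that violate (c).

\medskip\noindent\textbf{Theorem 3.} \emph{If the symmetric matrix $K$ is not
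positive definite, then $F=-Kx$ is admitted on $[0,\infty)$. If $\det K=0$,
the drift can be chosen independent of time.}
\medskip

\noindent\emph{Proof.} Let $k_3=-\kappa^2$ with $\kappa\ge0$, taking
$\kappa=0$ if $\det K=0$. Write $y=(x_1,x_2)$. For a large wave number $q$
and a $2\times2$ matrix function $B$, we try
\begin{equation}\label{ansatz}
b=-\kappa x+Dq^2e^{2\kappa t}\bigl(B(\xi,\tau)y,\,0\bigr),\qquad
\xi=qe^{\kappa t}x_3,\qquad\tau=Dq^2\!\int_0^te^{2\kappa r}dr .
\end{equation}
The third component of (\ref{main}) holds identically. Because
$(\partial_t-\kappa x_3\partial_3)\xi=0$, the other two reduce to
\[
B_\tau+B_{\xi\xi}+B^2=-\epsilon\,h(\tau)\,\diag(k_1+\kappa^2,k_2+\kappa^2),
\]
with $\epsilon=(Dq^2)^{-2}$ and $h=e^{-4\kappa t}$. We extend $h$ to a smooth
function on $\R$ with $0\le h\le2$, keeping $h\equiv1$ if $\kappa=0$. It is
enough to find a bounded smooth solution $B$.

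Put $B=(\Re w)I+(\Im w)R+s\,\diag(1,-1)$, with $w$ complex and $s$ real. The
equation becomes
\begin{equation}\label{ws}
w_\tau+w_{\xi\xi}+w^2+s^2=-\epsilon hk_+,\qquad
s_\tau+s_{\xi\xi}+2(\Re w)s=-\epsilon hk_- ,
\end{equation}
where $k_+=\kappa^2+(k_1+k_2)/2$ and $k_-=(k_1-k_2)/2$. We work in the real
Banach space $\mathcal X$ of continuous pairs satisfying
\begin{equation}\label{sym}
w(-\xi)=w(\xi+\tfrac12)=\overline{w(\xi)},\qquad
s(-\xi)=s(\xi+\tfrac12)=s(\xi).
\end{equation}
All terms of (\ref{ws}) respect these symmetries.

Let $\wp$ be the Weierstrass function \cite{ww} of the hexagonal lattice
$\mathbb Z+e^{i\pi/3}\mathbb Z$, and let $e_1=\wp(1/2)$, a real number. Then
$\wp''=6\wp^2$ and $\wp'^2=4(\wp^3-e_1^3)$. The function
\[
w_0(\xi)=-6\,\wp\bigl(\xi+i\sqrt3/4\bigr)
\]
is smooth and solves $w_0''+w_0^2=0$. It satisfies (\ref{sym}), because
$\wp$ is even and the lattice is invariant under conjugation. So $(w_0,0)$
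solves (\ref{ws}) for $\epsilon=0$. With $\sigma=\Re w_0$, the linearisation
is governed by
\[
\mathcal A(w,s)=(w''+2w_0w,\ s''+2\sigma s).
\]
This operator is sectorial on $\mathcal X$ and has compact resolvent. We show
that it has no eigenvalue on the imaginary axis.

The second component is self-adjoint on functions of period $1/2$, so only
the eigenvalue $0$ is in question. The function $\Im w_0$ solves
$s''+2\sigma s=0$ and changes sign under $\xi\mapsto\xi+1/2$. It is not zero,
since $w''=-w^2$ has no nonzero real periodic solution. The monodromy over
the period $1/2$ has determinant $1$, so both its eigenvalues equal $-1$.
Hence there is no solution of period $1/2$.

For the first component we need the size of $\sigma$. With
$Q=-e^{-\pi\sqrt3}$ and $u=|Q|^{1/2}e^{2\pi i\xi}$, the Fourier series of
$\wp$ reads
\[
w_0=2\pi^2+24\pi^2\sum_{l\ge1}\frac{l\,(u^l+Q^lu^{-l}-2Q^l)}{1-Q^l}.
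\]
For odd $l$, the sum $u^l+Q^lu^{-l}$ is purely imaginary. Since $|Q|<1/200$,
\begin{equation}\label{sigma}
|\sigma-2\pi^2|\le24\pi^2\,\frac{6|Q|}{(1-|Q|)^3}<\pi^2 .
\end{equation}
The rotational symmetry of the lattice gives $\sigma(1/4)=3e_1$, so $e_1>0$.

The complexification of the first component of $\mathcal X$ consists of all
continuous functions of period $1$ that are even about $\xi=1/4$. We thus
face the Neumann problem for $H=\partial_\xi^2-12\wp$ on $[1/4,3/4]$. Two of
its eigenfunctions are Lam\'e functions. The function $f=\sqrt{\wp-e_1}$ has
period $1$, is even about $e^{i\pi/3}/2$, which corresponds to $\xi=1/4$,
and obeys $f''=(2\wp+e_1)f$. It follows that
\[
\bigl(f\,(\wp-c)\bigr)''=f\,\bigl[12\wp^2+(5e_1-2c)\wp+4e_1^2-e_1c\bigr].
\]
For $c=(-1\pm3i)e_1/5$, therefore, $f\,(\wp-c)$ is an eigenfunction of $H$
with eigenvalue $(3\pm6i)e_1$.

Suppose that $H$ also had an eigenvalue on the imaginary axis. The three
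eigenfunctions would span an invariant space on which
$\Re\operatorname{tr}H=6e_1>0$. But the lowest Neumann eigenvalues of
$-\partial_\xi^2$ are $0$, $4\pi^2$ and $16\pi^2$. For an orthonormal basis
$\phi_1,\phi_2,\phi_3$ of that space, the min--max principle and
(\ref{sigma}) give
\[
\Re\operatorname{tr}H=\sum_{j=1}^3\int\bigl(2\sigma|\phi_j|^2-|\phi_j'|^2\bigr)d\xi
\le18\pi^2-20\pi^2<0,
\]
a contradiction.

We now use a standard theorem \cite{lunardi}. If a sectorial operator
$\mathcal A$ has no spectrum on the imaginary axis, then for every bounded
continuous $g:\R\to\mathcal X$ the equation $V_\tau+\mathcal AV=g$ has a
unique bounded mild solution on $\R$, and $\sup\|V\|\le C\sup\|g\|$. (In the
usual formulation $\tau$ is reversed.) For $V=(w-w_0,s)$, Eq.~(\ref{ws}) has
this form with
\[
g=-\epsilon h\,(k_+,k_-)-\bigl((w-w_0)^2+s^2,\ 2s\,\Re(w-w_0)\bigr).
\]
For large $q$, the contraction principle gives a unique small bounded
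solution, and parabolic regularity makes it smooth. If $\kappa=0$, uniqueness
makes it independent of $\tau$. The drift (\ref{ansatz}) satisfies
$|b|\le Ce^{2\kappa t}|x|$, as required. \hfill$\Box$\medskip

In particular, a two-dimensional trap with arbitrary frequencies, and even
the force $(-\omega^2x_1,0,0)$, is admitted by a stationary flow. When (c)
fails, the mechanism is purely diffusive. For $D=0$, the flow map of any
smooth global solution of linear growth would give a solution of
$\ddot J=-KJ$ with $\det J>0$ for all times, and we have excluded that.

We close by placing these results among related ones. That rotation can
prevent the breakdown of a pressureless flow was shown for the Coriolis force
by Liu and Tadmor \cite{lt}. Forces linear in the velocity, and the special
role of even dimensions, are studied in Ref.~\cite{ko}. The equation
$\dot A+A^2=-K$ also governs geodesic foliations. There it is classical that
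$K=\omega^2I$ excludes odd dimensions, while Rovenskii \cite{rov} showed that
a variable positive $K$ need not. Particular resonant solutions may be known
in that setting, but we know of no source for the criterion (c) or for its
viscous version.

Step (ii) of the Proposition follows ideas from the theory of one-sided
Lipschitz flows \cite{osl}. Velocity fields linear in two coordinates are a
familiar device for the Navier--Stokes equation \cite{ap}. Nonconstant
periodic equilibria of the complex heat equation, which is (\ref{ws}) with
$s=\epsilon=0$, are also known \cite{jlt}, as is their expression by elliptic
functions. Here they serve to absorb an attractive force.

For asymptotically linear forces, the sufficient condition of repulsion in
Ref.~\cite{garb} is thus replaced by the necessary and sufficient condition
$\sum\pm\omega_j=0$, in a class of drifts that contains the gradient ones of
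linear growth. For $G=0$ the resonant drifts are linear, so they are exact
Euler flows at constant pressure as well. An attractive force can therefore
support the Euler and Markov descriptions at once, without a quantum pressure.
Beyond the moderate class, all linear conservative forces are admitted except
possibly the non-resonant positive definite ones. Whether those can be
sustained by a drift of linear growth that violates all three bounds
(\ref{moderate}) is left open.

\end{document}
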